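\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator*{\EE}{\mathbb{E}}

\begin{document}

\title{A sharp stability version of Cobham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski and Konieczny proved that two sequences which are automatic in multiplicatively independent bases, and which differ in $o(N)$ of the first $N$ positions, are periodic up to $o(N)$ errors. We prove the corresponding statement for any number of errors, in any number of variables, and with the optimal constant: an automatic sequence cannot be approximated in an independent base any better than it can be approximated by semilinear (in one variable, ultimately periodic) sequences. As an application, every sequence which is automatic in a base other than a power of $3$ differs from the least nonzero digit of $n!$ in base $12$ on a set of upper density at least $1/2$.
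\end{abstract}

\maketitle

\section{Introduction}

A sequence is $k$-automatic if a finite automaton can compute its $n$-th term from the base-$k$ digits of $n$. By Cobham's theorem \cite{Cobham}, only ultimately periodic sequences are automatic in two multiplicatively independent bases. Semenov \cite{Semenov} extended this to several variables. Byszewski and Konieczny \cite{BK} showed that Cobham's theorem tolerates errors: if a $k$-automatic and an $l$-automatic sequence differ on a set of density zero, then both differ from a periodic sequence on a set of density zero. The aim of this paper is to find the precise relation between the number of errors in the hypothesis and in the conclusion.

Throughout, $k,l\geq2$ are \emph{multiplicatively independent} integers, that is, $\log k/\log l\notin\QQ$. A \emph{sequence} is a map from $\ZZ^d$ to a finite set $\Omega$. Sequences on $\NN_0^d$ are included by extending them with a fixed letter. The \emph{$k$-kernel} of $a$ consists of the sequences $n\mapsto a(k^in+r)$ with $i\geq0$ and $r\in\{0,\dots,k^i-1\}^d$, and $a$ is \emph{$k$-automatic} if its $k$-kernel is finite. A sequence is \emph{semilinear} if each of its fibres is a finite union of sets $v+\NN_0p_1+\dots+\NN_0p_t$. For $d=1$ this means that it is ultimately periodic in both directions. We put
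$$\Delta_N(a,b)=\#\{n\in[-N,N)^d\cap\ZZ^d\mid a(n)\neq b(n)\}.$$
A \emph{growth rate} is a function $\Phi(N)=N^\alpha(\log N)^m$ with $\alpha\geq0$ and $m\in\NN_0$. A \emph{best approximation} of $a$ is a semilinear sequence $c_0$ such that $\Delta_N(a,c_0)\ll\Delta_N(a,c)$ for every semilinear $c$. Every automatic sequence has one (Lemma \ref{lem:best}).

\begin{maintheorem*}
Let $a\colon\ZZ^d\to\Omega$ be $k$-automatic, with a best approximation $c_0$, and let $b\colon\ZZ^d\to\Omega$ be $l$-automatic, $b\neq a$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a growth rate $\Phi$ such that
$$\Delta_N(a,b)\asymp\Delta_N(a,c_0)+\Delta_N(c_0,b)\asymp\Phi(N).$$
\item If $\Phi$ is none of $N,N^2,\dots,N^d$, then
$$\Delta_N(a,b)=(1+o(1))\big(\Delta_N(a,c_0)+\Delta_N(c_0,b)\big).$$
\item In all cases, for every $\e>0$ there is a semilinear sequence $c$ with
$$\limsup_{N\to\infty}\frac{\Delta_N(a,c)}{\Phi(N)}\leq(1+\e)\limsup_{N\to\infty}\frac{\Delta_N(a,b)}{\Phi(N)}.$$
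\end{enumerate}
\end{maintheorem*}

The theorem of \cite{BK} follows from (i) with $d=1$ and $\Phi(N)=o(N)$, and under the same hypothesis (ii) gives an asymptotic equality. The constant $1$ in (iii) is optimal, since $b$ may itself be semilinear. The exceptions in (ii) are necessary, and the upper limits in (iii) cannot be replaced with lower limits; see the remark at the end of Section \ref{sec:proof}.

Konieczny \cite{Kon1} strengthened the result of \cite{BK} in another way. He showed that a $k$-automatic sequence on $\NN_0$ whose $l$-kernel is finite up to sets of density zero is periodic almost everywhere. We obtain (i) by extending his theorem to all scales and dimensions.

\begin{theorem}\label{thm:kernel}
Let $a\colon\ZZ^d\to\Omega$ be $k$-automatic and not semilinear, with a best approximation $c_0$. Then the $l$-kernel of $a$ contains sequences $a_1,a_2,\dots$ such that $\Delta_N(a_i,a_j)\gg_{i,j}\Delta_N(a,c_0)$ for all $i\neq j$.
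\end{theorem}

He also showed that a sequence with both kernels finite up to sets of density zero is almost everywhere invariant under a shift, but need not be periodic almost everywhere. In one variable, this obstruction disappears at the intermediate scales.

\begin{theorem}\label{thm:sym}
Let $\Phi(N)=N^\alpha(\log N)^m$ with $0<\alpha<1$, and identify sequences $g,g'$ if $\Delta_N(g,g')\ll\Phi(N)$. Let $f\colon\ZZ\to\Omega$ be any sequence whose $k$-kernel and $l$-kernel are finite after this identification. Then $\Delta_N(f,c)\ll\Phi(N)$ for some semilinear $c$.
\end{theorem}

Several other results are close to ours. Byszewski, Konieczny, and Krawczyk \cite{BKK} described the common factors of automatic sequences in independent bases. Albayrak and Bell \cite{AB} proved that a $k$-automatic and an $l$-automatic subset of $\NN_0^d$, both of polylogarithmic growth, have finite intersection. Glasscock, Moreira, and Richter \cite{GMR} proved an analogue in $\NN_0$ of Furstenberg's intersection conjecture, which had been settled by Shmerkin \cite{Shmerkin} and Wu \cite{Wu}. For $d=1$, parts (i) and (ii) could also be derived by combining \cite{BK}, \cite{AB}, and \cite{GMR}. That route does not cover several variables, where rates such as $N\log N$ occur, nor Theorems \ref{thm:kernel} and \ref{thm:sym}.

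Part (iii) uses a qualitative independence statement at positive density (Lemma \ref{lem:orth}). For $d=1$ and coprime bases, much more precise results of this kind are due to Kim \cite{Kim} and to M\"ullner and Shubin \cite{MS}. Work on intersections of automatic sets has also been announced by Adamczewski, Konieczny, and M\"ullner \cite{AKM}. We claim no priority for that lemma, and include a short proof of the form we need.

The paper is organised as follows. Section \ref{sec:prelim} collects facts about counting functions and averages of automatic sequences. Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:kernel} and of the Main Theorem, which use the Cobham--Semenov theorem. Section \ref{sec:app} gives two applications. Theorem \ref{thm:sym} is proved in the appendix.

\subsection*{Notation}
We write $|x|$ for the maximum norm, $\Sigma_q=\{0,\dots,q-1\}^d$, $Q_N=[-N,N)^d\cap\ZZ^d$, and $|A|_N=\#(A\cap Q_N)$. The parameter $N$ is real and large. Floors are taken coordinatewise, and $\EE$ is the average over a finite set. ``Almost everywhere'' in $\ZZ^d$ means outside a set $E$ with $|E|_N=o(N^d)$. A \emph{plane} is a translate of a rational subspace of $\RR^d$ by an integer vector.

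\section{Preliminaries}\label{sec:prelim}

Put $\Lambda_{q,r}f(n)=f(qn+r)$, so that $\Lambda_{q',r'}\Lambda_{q,r}=\Lambda_{qq',qr'+r}$. If $f$ is $k$-automatic and $C$ is fixed, then there are only finitely many sequences $\Lambda_{k^i,r}f$ with $|r|\leq Ck^i$, since they are bounded shifts of elements of the kernel. Hence $k$-automatic sequences are closed under composition with integer affine maps. They are also closed under pointwise operations, and they are the same as $k^t$-automatic sequences.

A sequence is semilinear if and only if its value at $n$ is determined by the residue of $n$ modulo some integer and by the signs of finitely many rational affine forms in $n$. Such sequences are automatic in every base. The Cobham--Semenov theorem states that a sequence which is both $k$- and $l$-automatic is semilinear. See \cite{BHMV} for these facts; they pass from $\NN_0^d$ to $\ZZ^d$ one orthant at a time.

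For a $k$-automatic sequence $f$, let $u(n)=(g(n))_g$, where $g$ runs over the $k$-kernel of $f$. The values of $u$ are called \emph{states}. There are maps $\delta$ and $\tau$ with
$$u(kn+e)=\delta(u(n),e)\quad(e\in\Sigma_k),\qquad f(n)=\tau(u(n)).$$

\subsection{Counting functions}
A \emph{$k$-graph} $G$ is a finite directed graph with edges labelled by $\Sigma_k$, in which edges leaving the same vertex have distinct labels. A path with consecutive labels $e_{j-1},\dots,e_0$ has \emph{value} $\sum e_ik^i$. Let $\cL_j(G)$ be the set of values of paths of length $j$, and put $\cL_j^*(G)=\cL_j(G)+k^j\ZZ^d$. The sets $\cL_j^*(G)$ decrease with $j$. A \emph{component} is a maximal strongly connected subgraph. The \emph{exponent} of a $k$-graph is $\log_k$ of the spectral radius of its adjacency matrix.

Let $A\subset\ZZ^d$ be a nonempty $k$-automatic set and take $f=1_A$ above, so that $\delta(0,e)=0$. Let $G_A$ be the $k$-graph formed by the nonzero states and the transitions between them, and let $A^+=\{n\mid u(n)\neq0\}\supset A$. A point $n\in A^+\cap Q_{k^L}$ is described by its root $\fl{n/k^L}\in\{-1,0\}^d$ and by its \emph{path}, which has vertices $u(\fl{n/k^i})$ for $i=L,\dots,0$ and value $n\bmod k^L$. In particular, $A\subset\cL_j^*(G_A)$ for all $j$, and every vertex is reachable from the state of a root.

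Let $\alpha\geq0$ be the exponent of $G_A$. Components of exponent $\alpha$ are called \emph{critical}. Let $m+1$ be the largest number of critical components visited by a path. We call $N^\alpha(\log N)^m$ the growth rate of $A$.

\begin{lemma}\label{lem:growth}
With this notation, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|A|_N\asymp|A^+|_N\asymp N^\alpha(\log N)^m$.
\item If $m\geq1$, then $O((L+1)^{m-1}k^{\alpha L})$ paths of length $L$ visit at most $m$ critical components.
\item For $L\geq H\geq2$, all but $O(L^mk^{\alpha L}/H)$ paths of length $L$ have fewer than $H$ edges outside the critical components, and at least $L/H$ edges in the last critical component they visit.
\item If $m=0$, there is a power $\kappa$ of $k$ such that $|A|_{\lambda\kappa^j}/\kappa^{\alpha j}$ converges as $j\to\infty$ for each positive $\lambda\in\ZZ[1/k]$.
\end{enumerate}
\end{lemma}

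\begin{proof}
A path passes between components a bounded number of times. Fix the edges where it does so, and the lengths of the stretches between them. If $h$ edges lie outside the critical components, the Perron--Frobenius theorem leaves $O(\theta^hk^{\alpha L})$ paths, for some fixed $\theta<1$. The lengths of the noncritical stretches can be chosen in $(h+1)^{O(1)}$ ways, and those of $t\geq1$ critical stretches in at most $(L+1)^{t-1}$ ways. If the last critical stretch is shorter than $L/H$, the latter number drops to $O(L^{t-1}/H)$ when $t\geq2$, while $h\geq L/2$ when $t=1$. If $t=0$, then $h=L$. Summing gives (b), (c), and the upper bound in (a).

For the lower bound, take a path from a root through $m+1$ critical components. Insert a closed path in each of the first $m$, and continue arbitrarily inside the last one. There are $\gg k^{\alpha j}$ closed paths of length $j$ at a critical vertex whenever $j$ is a multiple of a suitable integer, so $|A^+|_{k^L}\gg L^mk^{\alpha L}$. Since $A^+$ is a finite union of sets $\{n\mid k^in+r\in A\}$, we have $|A^+|_N\ll|A|_{CN}$ for some $C$. This proves (a).

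If $m=0$ and $M$ is the adjacency matrix, then the powers of $M/k^\alpha$ are bounded, and its eigenvalues of modulus $1$ are roots of unity. Hence the powers of $(M/k^\alpha)^t$ converge for some $t\geq1$. Put $\kappa=k^t$. If $\lambda\kappa^{j_0}\in\ZZ$, then $|A|_{\lambda\kappa^j}$ is a fixed linear combination of the entries of $M^{t(j-j_0)}$, which gives (d).
\end{proof}

Thus, for any growth rate $\Phi$, an automatic set satisfies either $|A|_N=o(\Phi(N))$ or $|A|_N\gg\Phi(N)$. We use this without comment.

\begin{lemma}\label{lem:best}
Every automatic sequence $a$ has a best approximation.
\end{lemma}

\begin{proof}
Otherwise there are semilinear $c_1,c_2,\dots$ for which the sets $\{a\neq c_i\}$ have strictly decreasing growth rates. Then $\Delta_N(a,c_i)\asymp\Delta_N(c_i,c_{i+1})$. But a nonempty semilinear set has one of the growth rates $1,N,\dots,N^d$.
\end{proof}

\subsection{Averages}
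Let $f$ be $k$-automatic with values in a Euclidean space. Consider the stochastic matrix $P(s,s')=k^{-d}\#\{e\mid\delta(s,e)=s'\}$. Keeping $u$ and replacing $k$ with a power, we can arrange that $P^j$ converges. We then say that the base is \emph{stable}. The average of $f$ over $k^jn+\Sigma_{k^j}$ is $(P^j\tau)(u(n))$. In a stable base we put $\bar\tau=\lim P^j\tau$, so that $P\bar\tau=\bar\tau$.

We identify $f$ with the step function $f(\fl x)$ on $\RR^d$. For a bounded measurable function $\varphi$ put
$$\|\varphi\|=\limsup_{N\to\infty}N^{-d}\int_{[-N,N]^d}|\varphi|,\qquad M_R\varphi(x)=\EE_{t\in\Sigma_R}\varphi(x+t).$$
This seminorm is invariant under translations and dilations.

\begin{lemma}\label{lem:profile}
There are a power $\kappa$ of $k$ and a measurable function $F$, with values in the convex hull of those of $f$, such that $F(\kappa x)=F(x)$ and $\|M_Rf-F\|\to0$ as $R\to\infty$. The dilates $F(\lambda\,\cdot)$, $\lambda>0$, form a compact subset of $L^1_{\mathrm{loc}}$, and $\|F(\cdot+t)-F\|=0$ for all $t$.
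\end{lemma}

We call $F$ the \emph{profile} of $f$.

\begin{proof}
Let $\kappa$ be a stable base. On each unit cube, the functions $X_i(x)=\bar\tau(u(\fl{\kappa^ix}))$ form a bounded martingale. Let $F$ be its limit. Since $X_i(x)=X_0(\kappa^ix)$, we have $F(\kappa x)=F(x)$ and $\|X_0-F\|=0$. The map $\lambda\mapsto F(\lambda\,\cdot)$ is continuous into $L^1_{\mathrm{loc}}$ and multiplicatively periodic, so its image is compact. Translations are uniformly continuous on this image, which gives the last claim.

Put $f_j(x)=(P^j\tau)(u(\fl{x/\kappa^j}))$. Then $M_Rf-M_Rf_j=O(\kappa^j/R)$ pointwise, and $\|f_j-F\|\ll\max|P^j\tau-\bar\tau|$. Let $R\to\infty$ and then $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:holes}
Let $D\subset\ZZ^d$ be $k$-automatic. Suppose that for every $R$ there are $q\geq1$ and $r$ such that $qy+r+\Sigma_R$ is disjoint from $D$ for almost all $y$. Then $D$ has density zero.
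\end{lemma}

\begin{proof}
Take $f=1_D$ and a stable base $k$. If $\bar\tau=0$, we are done. Otherwise choose $n$ maximising $\bar\tau(u(n))$. As $P\bar\tau=\bar\tau$, the maximum is also attained at all states reachable from $u(n)$. Hence, for some $j$ and all $i$, every cube of side $R=2k^j$ inside $k^in+\Sigma_{k^i}$ meets $D$. This applies to the cubes $qy+r+\Sigma_R$ for a set of $y$ of positive upper density, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cones}
Let $f\colon\ZZ^d\to\RR$ be $k$-automatic and almost everywhere equal to each of its shifts. Suppose that $f(ql^jn)=f(qn)$ almost everywhere, for some $q,j\geq1$. Then $f$ is almost everywhere equal to a semilinear sequence.
\end{lemma}

\begin{proof}
Keep the notation of the proof of Lemma \ref{lem:profile}. Shift invariance gives $\|f-F\|=0$ and, together with the second hypothesis, $\|F(l^j\,\cdot)-F\|=0$. The function $F(l^j\,\cdot)-F$ is invariant under dilation by $\kappa$, so it vanishes almost everywhere. The dilations preserving $F$ form a closed group containing $\kappa$ and $l^j$. Hence all dilations preserve $F$.

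Let $z(n)\in L^1([0,1)^d)$ be the function $x\mapsto F(n+x)$. It depends only on $u(n)$, so $z$ takes finitely many values. By dilation invariance, $z(pn+e)$ is determined by $z(n)$ and $e\in\Sigma_p$, for each $p\geq2$. Thus $z$ is automatic in every base, and so it is semilinear. Therefore $X_0(n)=\int z(n)$ is semilinear too. Finally, $\|f-X_0\|=0$, and both sequences take finitely many values.
\end{proof}

\subsection{Kernels up to small sets}
Fix a growth rate $\Phi$. In the next lemma, \emph{small} sets $E$ may be defined either by $|E|_N=o(\Phi(N))$ or by $|E|_N\ll\Phi(N)$. Both notions are preserved by finite unions, and by images and preimages under $n\mapsto qn+r$. Write $[g]$ for the class of $g$ up to changes on a small set. The use of idempotents to reach an exactly automatic sequence follows \cite{BK}, and the first step of the proof appears in \cite{Kon2}.

\begin{lemma}\label{lem:tilde}
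Suppose that the $k$-kernel and the $l$-kernel of $f$ contain finitely many classes. Then for each $C$ there are finitely many classes $[\Lambda_{q,r}f]$ with $q=k^il^j$ and $|r|\leq Cq$. Moreover, there are powers $\kappa$ of $k$ and $\kappa'$ of $l$, and a semilinear sequence $\tilde f$ whose values are classes, such that
$$[\Lambda_{q,r}f]=\tilde f(r)\qquad\text{whenever }q=\kappa^i\kappa'^j,\ i,j\geq1,\ |r|<q/(\kappa\kappa').$$
\end{lemma}

\begin{proof}
For the first claim we may assume $r\in\Sigma_q$. Write $\Lambda_{q,r}=\Lambda_{k^i,r_1}\Lambda_{l^j,r_2}$ and use the $l$-kernel to reduce to bounded $j$. Then factor the operator in the opposite order, and use the $k$-kernel to reduce to bounded $i$.

Let $\cK$ be the finite set of classes $[\Lambda_{q,r}f]$ with $q=k^il^j$ and $|r|<q$. The commuting maps $\Lambda_{k,0}$ and $\Lambda_{l,0}$ act on $\cK$. Choose $\kappa,\kappa'$ so that $\Lambda_{\kappa,0}$ and $\Lambda_{\kappa',0}$ are idempotent on $\cK$. For $q,r$ as in the statement, $[\Lambda_{q,r}f]$ lies in $\Lambda_{\kappa,0}\Lambda_{\kappa',0}\cK$, so it does not change when $q$ is multiplied by $\kappa$ or $\kappa'$. Hence it depends only on $r$, and this defines $\tilde f$.

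If $p$ is a power of $\kappa$ or of $\kappa'$ and $e\in\Sigma_p$, then $\tilde f(pr+e)=[\Lambda_{q,r}\Lambda_{p,e}f]$ for all large powers $q$ of $\kappa\kappa'$. Thus $\Lambda_{p,e}\tilde f$ is determined by $[\Lambda_{p,e}f]$. So $\tilde f$ is $\kappa$- and $\kappa'$-automatic, and therefore semilinear.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first show that a set whose digits are restricted in both bases has to lie along planes, and deduce Theorem \ref{thm:kernel} and parts (i) and (ii). We then prove (iii) by working inside each plane.

\subsection{Restricted digits in two bases}
Let $C$ be a component of a $k$-graph, containing at least one edge. For a vertex $s$ of $C$, let $K_s$ be the compact set of points $\sum_{i\geq1}e_ik^{-i}$, where $e_1,e_2,\dots$ label an infinite path in $C$ starting at $s$. Every nonempty relatively open subset of $K_s$ contains a homothetic copy of each $K_{s'}$. Hence the linear span $W_C$ of $K_s-K_s$ does not depend on $s$. It is a rational subspace, because ultimately periodic paths give a dense set of rational points in $K_s$. The values of paths of length $j$ from $s$ lie within distance $1$ of $k^jK_s$, so the exponent of $C$ is at most $\dim W_C$.

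The rescaling argument in the next lemma goes back to Furstenberg \cite{Furstenberg}; compare \cite{FHR}.

\begin{lemma}\label{lem:porous}
Let $C$ have exponent $\alpha$, and let $G$ be an $l$-graph of exponent less than $\dim W_C$. There is $\theta<1$ such that, uniformly for $z\in\ZZ^d$ and $h,i,j\geq0$ with $k^{h+j}\leq l^i$, the cube $z+k^hr+\Sigma_{k^h}$ meets $\cL_i^*(G)$ for only $O(\theta^jk^{\alpha j})$ values $r\in\cL_j(C)$.
\end{lemma}

\begin{proof}
Put $W=W_C$. Let $Y$ be the set of points $n+\sum_{i\geq1}e_il^{-i}$, where $n\in\ZZ^d$ and $e_1,e_2,\dots$ label an infinite path in $G$. This set is closed and $\ZZ^d$-periodic, and $lY\subset Y$. Its bounded parts have box dimension at most the exponent of $G$. So $Y$ contains no translate of $W$.

We claim that $Y$ contains no set $\lambda K_s+t$ with $\lambda>0$. For fixed $s$, the set of $\lambda$ for which such a $t$ exists is closed in $(0,\infty)$. It is invariant under multiplication by $l$, and by $k^{-p}$ if $p$ is the length of a closed path at $s$. If it is nonempty, it is therefore all of $(0,\infty)$. Suppose this is the case.

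If $\xi\in\ZZ^d$ is not orthogonal to $W$, then each hyperplane $\xi\cdot x=\mathrm{const}$ is nowhere dense in $K_s$. By Baire's theorem we can successively choose $x_0,x_1,\ldots\in K_s$ so that $\sum_{\nu=1}^R\xi_\nu\cdot(x_\nu-x_0)\neq0$ whenever $\xi_1,\dots,\xi_R\in\ZZ^d$ are not all orthogonal to $W$. By Kronecker's theorem, the points $(\lambda(x_\nu-x_0))_{\nu=1}^R$ with $\lambda>0$ are dense in the torus $(W/(W\cap\ZZ^d))^R$. Since $Y/\ZZ^d$ is compact, $Y$ contains a translate of each finite subset of $W$, and then a translate of $W$. This contradiction proves the claim.

Next, there is $J\geq1$ with the following property. For all $s,z,h,i$ with $k^{h+J}\leq l^i$, some path of length $J$ in $C$ from $s$ has a value $r$ for which $z+k^hr+\Sigma_{k^h}$ misses $\cL_i^*(G)$. Otherwise, take counterexamples with $J\to\infty$ and $s$ fixed. Decreasing $i$, we may assume that $k^{h+J}/l^i\in(1/l,1]$. Along a subsequence, $k^{h+J}/l^i\to\lambda>0$ and $z/l^i\to t$ modulo $\ZZ^d$. Every limit of points of $l^{-i}\cL_i^*(G)$ with $i\to\infty$ lies in $Y$, so $\lambda K_s+t\subset Y$, contrary to the claim.

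Let $\omega$ be a positive right eigenvector of the adjacency matrix of $C$. Give a path of length $j$ from $s$ to $s'$ the probability $k^{-\alpha j}\omega(s')/\omega(s)$. This defines a Markov chain started at $s$. After $j'$ steps, with value $r'$ so far, the final cube is confined to $z+k^{h+j-j'}r'+\Sigma_{k^{h+j-j'}}$. In each block of $J$ steps, this larger cube becomes disjoint from $\cL_i^*(G)$ with conditional probability at least some fixed $\eta>0$. So the paths in question have total probability at most $(1-\eta)^{\fl{j/J}}$, and each has probability $\gg k^{-\alpha j}$.
\end{proof}

Now let $A$ be a $k$-automatic set with growth rate $\Phi(N)=N^\alpha(\log N)^m$. Call a set $E$ \emph{negligible} if $|E|_N=o(\Phi(N))$.

If $\alpha$ is an integer, fix for each rational subspace $W$ of dimension $\alpha$ an integer matrix $\pi_W\colon\RR^d\to\RR^{d-\alpha}$ with kernel $W$. If $W_C=W$ and $s\in C$, then $\pi_W(K_s)$ is a single rational point $x_s$. Each argument below involves finitely many components, so after multiplying $\pi_W$ by an integer we may assume that all $x_s$ are integral. A path in $C$ from $s$ to $s'$, of length $j$ and value $r$, satisfies $r+K_{s'}\subset k^jK_s$. Hence
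\begin{equation}\label{eq:flat}
\pi_W(r)=k^jx_s-x_{s'}.
\end{equation}

Given $N$, put $L=\lceil\log_kN\rceil$. Suppose that the path of $n\in A\cap Q_N$ visits a critical component, and let $C$ be the last one. Put $W(n)=W_C$, and let $i(n)$ be the largest $i\leq L$ with $u(\fl{n/k^i})\in C$. We say that $n$ is \emph{$K$-flat} (at scale $N$) if $\dim W(n)=\alpha$, $i(n)\geq L/K$, and there is $w(n)\in\ZZ^{d-\alpha}$ with
$$|\pi_{W(n)}(n)-k^{i(n)}w(n)|\leq K.$$
If $m=0$, we also require $|w(n)|\leq K$. Flat points exist only when $\alpha$ is an integer.

\begin{lemma}\label{lem:flat}
Let $G$ be an $l$-graph of exponent at most $\alpha$, and let $X\subset A$ be such that $X\setminus\cL_i^*(G)$ is negligible for every $i$. For each $\e>0$ there is $K$ such that, for large $N$, all but $\e\Phi(N)$ points of $X\cap Q_N$ are $K$-flat.
\end{lemma}

\begin{proof}
Choose $H$ so that the exceptional paths in Lemma \ref{lem:growth}(c) account for at most $\e\Phi(N)/2$ points, and consider the remaining points $n$. Let $C$ be the last critical component on the path of $n$, and let $h<H$ be the number of edges after it.

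Suppose that $\dim W_C>\alpha$. Fix $j$, and fix $i$ with $l^i\geq k^{H+j}$. For large $N$ we have $n\in k^{h+j}n_1+k^hr+\Sigma_{k^h}$, where $r\in\cL_j(C)$ and $n_1\in A^+\cap Q_{k^{L-h-j}}$. There are $O(k^{-\alpha j}\Phi(N))$ choices of $n_1$. By Lemma \ref{lem:porous}, only $O_H(\theta^j\Phi(N))$ of these points $n$ lie in $\cL_i^*(G)$. Since $j$ is arbitrary, this case covers $o(\Phi(N))$ points of $X$.

Suppose that $\dim W_C=\alpha$. Write $n=k^{i(n)}n_1+k^hr+r_0$, where $r_0\in\Sigma_{k^h}$ and $r$ is the value of the part of the path inside $C$. By \eqref{eq:flat},
$$\pi_{W_C}(n)=k^{i(n)}(\pi_{W_C}(n_1)+x_s)+O_H(1).$$
Also $i(n)\geq L/H$. If $m=0$, then $i(n)\geq L-H$, so $n_1=O_H(1)$. Thus $n$ is $K$-flat with $K=O_H(1)$.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $\alpha$ be an integer and let $W$ be a rational subspace of dimension $\alpha$.
\begin{enumerate}[label=\textup{(\alph*)}]
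\item Let $W'\neq W$ be another such subspace, and let $q,q'\geq k^J$. For large $N$, only $O_K(k^{-J}\Phi(N))$ points $n\in A\cap Q_N$ have $\pi_W(n)$ within distance $K$ of $q\ZZ^{d-\alpha}$ and $\pi_{W'}(n)$ within distance $K$ of $q'\ZZ^{d-\alpha}$.
\item Let $m\geq1$ and $h\geq1$. For each multiple $I$ of $h$, let $Z_I\subset\ZZ^{d-\alpha}$ be a union of at most $K$ residue classes modulo some integer $q_I\geq k^{I+h}$. For large $N$, only $O(K\Phi(N)/h)$ points $n\in A\cap Q_N$ satisfy $\pi_W(n)\in Z_I$ with $I=h\fl{i(n)/h}$.
\end{enumerate}
The implied constants may depend on $A$, $\pi_W$, and $\pi_{W'}$.
\end{lemma}

\begin{proof}
(a) The set $A\cap Q_N$ is covered by $|A^+|_{k^{L-J}}\ll k^{-\alpha J}\Phi(N)$ cubes of side $k^J$. In each cube, the points in question give $O_K(1)$ values of $(\pi_W(n),\pi_{W'}(n))$. They lie on $O_K(1)$ translates of $W\cap W'$, so there are $O_K(k^{(\alpha-1)J})$ of them.

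(b) Fix $I\leq L-h$. As $i(n)<I+h$, the path of $\fl{n/k^{I+h}}$ visits at most $m$ critical components. By Lemma \ref{lem:growth}(b), $n$ lies in one of $O(L^{m-1}k^{\alpha(L-I-h)})$ cubes of side $k^{I+h}$. In each cube, $\pi_W$ takes $O(K)$ values in $Z_I$, each at $O(k^{\alpha(I+h)})$ points. Sum over the at most $L/h$ values of $I$. The one remaining value of $I$ contributes $O(KN^\alpha)=o(\Phi(N))$, by the same count applied to the cube $Q_N$.
\end{proof}

We will use P\'olya's theorem \cite{Polya}: the gaps between consecutive positive integers composed of primes from a fixed finite set tend to infinity.

\begin{proposition}\label{prop:inter}
Let $A$ be $k$-automatic and $B$ be $l$-automatic, with $|A|_N+|B|_N\asymp\Phi(N)=N^\alpha(\log N)^m$. If $\alpha\notin\ZZ$ or $m\geq1$, then $|A\cap B|_N=o(\Phi(N))$. Otherwise, for each $\e>0$ there is a finite union $\Pi$ of planes of dimension $\alpha$ such that $|(A\cap B)\setminus\Pi|_N\leq\e N^\alpha$ for large $N$.
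\end{proposition}

\begin{proof}
We may assume that both sets have growth rate $\Phi$. Apply Lemma \ref{lem:flat} to $X=A\cap B$ with $G=G_B$, and again with the two bases exchanged. All but $\e\Phi(N)$ points $n\in X\cap Q_N$ are $K$-flat in both senses, with data $(W,i,w)$ and $(W',i',w')$. This settles the case $\alpha\notin\ZZ$. Since $i,i'\to\infty$ uniformly as $N\to\infty$, Lemma \ref{lem:rare}(a) shows that $W=W'$ for all but $o(\Phi(N))$ of these points.

Let $m\geq1$. By symmetry, it suffices to count the points with $k^i\leq l^{i'}$. For $I\geq0$, let $l^{I'}$ be the largest power of $l$ not exceeding $k^I$, and write
$$q_I=\operatorname{lcm}(k^I,l^{I'})=xk^I=yl^{I'}.$$
Then $y\leq lx$, and by multiplicative independence the pair $(x,y)$ determines $I$. Hence $q_I/k^I\to\infty$. Fix $h$. For $I=h\fl{i/h}$, the vector $\pi_W(n)$ is within distance $K$ of both $k^I\ZZ^{d-\alpha}$ and $l^{I'}\ZZ^{d-\alpha}$. So it lies in one of at most $(2K+1)^{2d}$ classes modulo $q_I$, and $q_I\geq k^{I+h}$ for large $N$. By Lemma \ref{lem:rare}(b), there are $O_K(\Phi(N)/h)$ such points. Let $h\to\infty$ and then $\e\to0$.

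Let $m=0$. Corresponding coordinates $x$ of $w$ and $y$ of $w'$ satisfy $|x|,|y|\leq K$ and $|xk^i-yl^{i'}|\leq2K$. If $x\neq0$ and $N$ is large, P\'olya's theorem gives $xk^i=yl^{i'}$. This determines $i$ in terms of $(x,y)$, which is impossible for large $N$. Hence $w=0$ and $|\pi_W(n)|\leq K$, so $n$ lies on one of finitely many planes.
\end{proof}

\subsection{The order of magnitude}

\begin{proposition}\label{prop:kernel}
Let $f\colon\ZZ^d\to\RR$ be $k$-automatic, with support of growth rate $\Phi(N)=N^\alpha(\log N)^m$. Suppose that the $l$-kernel of $f$ is finite up to changes on negligible sets. Then $\Delta_N(f,c)=o(\Phi(N))$ for some semilinear $c$.
\end{proposition}

\begin{proof}
If $\Phi=1$, then $f$ has finite support and we take $c=f$. So assume that $\Phi$ is unbounded.

\emph{Step 1: an $l$-graph.} Let $f=f_1,\dots,f_R$ be elements of the $l$-kernel representing all its classes, and put $g=(f_1,\dots,f_R)$. Then $g$ is $k$-automatic, and $A=\{g\neq0\}$ has growth rate $\Phi$. There is a map $\delta'$ with $\delta'(0,e)=0$ such that $g(ln+e)=\delta'(g(n),e)$ for all $e\in\Sigma_l$ and all $n$ outside a negligible set.

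Let $G$ be the $l$-graph whose vertices are the nonzero $s$ with $|g^{-1}(s)|_N\gg\Phi(N)$, with an edge labelled $e$ from $s$ to $\delta'(s,e)$ whenever the latter is nonzero. Such a value $\delta'(s,e)$ is again a vertex. Fix $j$. For all $n'$ outside a negligible set, one of two things happens. Either $g(n')=0$ and $A$ misses $l^jn'+\Sigma_{l^j}$; or $g(n')$ is a vertex, and the $r\in\Sigma_{l^j}$ with $l^jn'+r\in A$ are exactly the values of the paths of length $j$ from $g(n')$. Call such $n'$ \emph{regular}.

If $p_j(s)$ is the number of paths of length $j$ from $s$, it follows that
$$p_j(s)\big(|g^{-1}(s)|_N-o(\Phi(N))\big)\leq|A|_{l^jN}.$$
Letting $N\to\infty$ gives $p_j(s)\leq C_0l^{\alpha j}$, with $C_0$ independent of $j$. So $G$ has exponent at most $\alpha$. Also, $A\setminus\cL_j^*(G)$ is negligible. Hence Lemma \ref{lem:flat} applies with $X=A$. In particular, $\alpha$ is an integer.

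\emph{Step 2: concentration on planes.} Fix $\e>0$, take $K$ from Lemma \ref{lem:flat}, and fix $j$, to be chosen below. For $n\in A\cap Q_{l^jN}$, with $N$ an integer, put $n'=\fl{n/l^j}\in Q_N$. Discarding $o(\Phi(N))$ points $n$, we may assume that $n'$ is regular, so $n'\in A$. Any $\eta\Phi(N)$ regular points $n'$ account for at most
\begin{equation}\label{eq:transfer}
C_0l^{\alpha j}\eta\Phi(N)\leq C_0\eta\Phi(l^jN)
\end{equation}
points $n$. So, discarding a further $(1+C_0)\e\Phi(l^jN)$ points, we may assume that $n$ is $K$-flat at scale $l^jN$ and $n'$ is $K$-flat at scale $N$. Let their data be $(W,i,w)$ and $(W',i',w')$.

We have $\pi_{W'}(n)=l^jk^{i'}w'+O_{K,j}(1)$. By Lemma \ref{lem:rare}(a), we may assume $W=W'$ at the cost of $o(\Phi(N))$ more points. The vector $k^iw-l^jk^{i'}w'$ is then bounded and divisible by $k^{\min(i,i')}$, so it vanishes for large $N$. Write $l^jk^{i'-i}=x/y$ in lowest terms. Then
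\begin{equation}\label{eq:div}
yw=xw',\qquad x\mid w,\qquad y\mid w'.
\end{equation}
A given fraction equals $l^jk^t$, $t\in\ZZ$, for at most one $j$. Hence we can make $\max(x,y)$ exceed any prescribed bound, for all $n$ at once, by choosing $j$ large.

Suppose that $m\geq1$. Fix $h$, take $\nu$ with $2^\nu\geq k^h$, and choose $j$ so that $\max(x,y)>(kl)^\nu$. Then $p^\nu$ divides $w$ or $w'$ for some prime $p\mid kl$. Apply Lemma \ref{lem:rare}(b), with $Z_I$ the set of vectors within distance $K$ of $p^\nu k^I\ZZ^{d-\alpha}$, to $n$ in the first case and to $n'$ in the second. Together with \eqref{eq:transfer}, this gives
$$|A|_{l^jN}\leq\big((1+C_0)\e+O_K(1/h)+o(1)\big)\Phi(l^jN),$$
where the implied constant does not depend on $j$. For small $\e$ and large $h$ this is a contradiction.

Hence $m=0$, and so $\alpha\geq1$. Choose $j$ so that $\max(x,y)>K$. As $|w|,|w'|\leq K$, it follows from \eqref{eq:div} that $w=0$, and so $|\pi_W(n)|\leq K$. We have shown that for every $\e>0$, all but $O(\e N^\alpha)$ points of $A\cap Q_N$ lie on a finite set of planes, independent of $N$. The directions $W$ of these planes belong to a finite family of subspaces of dimension $\alpha$, independent of $\e$.

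\emph{Step 3: a single plane.} Fix such a direction $W$ and an isomorphism $M\colon\ZZ^\alpha\to W\cap\ZZ^d$. For $v\in\ZZ^d$ put $f^v(y)=f(v+My)$, so that
\begin{equation}\label{eq:restrict}
f^v(qy+r)=(\Lambda_{q,v+Mr}f)(My).
\end{equation}
Since $\Phi(N)=N^\alpha$, the preimage under $M$ of a negligible set has density zero.

Take $\tilde f$ from Lemma \ref{lem:tilde}, with negligible sets as the small ones. It is determined by residues modulo some integer $p$ and by the signs of finitely many affine forms. So, for fixed $v$ and $h\in\ZZ^\alpha$, there are arbitrarily large cubes of $r\in\ZZ^\alpha$ on which $\tilde f(v+M(r+ph))=\tilde f(v+Mr)$. Given such a cube, \eqref{eq:restrict} yields $q$ such that $f^v(qy+r+ph)=f^v(qy+r)$ for all $r$ in the cube and almost all $y$. By Lemma \ref{lem:holes},
\begin{equation}\label{eq:period}
f^v(y+ph)=f^v(y)\quad\text{for almost all }y.
\end{equation}
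Note that $p$ does not depend on $v$.

For fixed $r$, the sequence $\varphi(y)=f^v(py+r)$ is thus almost everywhere equal to each of its shifts. By \eqref{eq:restrict} and Lemma \ref{lem:tilde}, we also have $\varphi(q\kappa'y)=\varphi(qy)$ almost everywhere, for a suitable $q$. Applying Lemma \ref{lem:cones} for each $r$ modulo $p$, we see that $f^v$ is almost everywhere equal to a semilinear sequence.

\emph{Step 4: finitely many planes.} Let $q>\max(|v|,p)$ be a power of $k$ and let $r\in\{0,\dots,q-1\}^\alpha$. The sequences \eqref{eq:restrict} then belong to a finite family of $k$-automatic sequences, independent of $v$. Hence there is $\eta>0$ such that the support of each has density zero or lower density at least $\eta$. If $f^v$ is not almost everywhere zero, the second alternative holds for some $r$, and by \eqref{eq:period} for at least $\fl{q/p}^\alpha$ values of $r$. So the support of $f^v$ has lower density at least $\eta(2p)^{-\alpha}$. As $|A|_N\ll N^\alpha$, this happens for only finitely many planes $v+W$.

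On each of the finitely many planes obtained in this way, for all directions $W$, let $c$ be the semilinear sequence from Step 3. Where planes meet, use the first of them; these intersections are negligible. Put $c=0$ elsewhere. By Step 2, $\Delta_N(f,c)\leq(O(\e)+o(1))N^\alpha$ for every $\e>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Assume $\Omega\subset\RR$, and let $\Phi$ be the growth rate of $\{a\neq c_0\}$. Suppose that the $l$-kernel of $a$ is finite up to negligible sets. Then so is that of $a-c_0$, and Proposition \ref{prop:kernel} gives a semilinear $c$ with $\Delta_N(a,c_0+c)=o(\Phi(N))$. After replacing the values of $c_0+c$ outside $\Omega$ with a fixed letter, this contradicts the choice of $c_0$. Hence infinitely many elements of the $l$-kernel differ pairwise on sets which are not negligible. These sets are $k$-automatic, so their counting functions are $\gg\Phi(N)$.
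\end{proof}

\begin{proof}[Proof of the Main Theorem, parts \textup{(i)} and \textup{(ii)}]
If $a$ is semilinear, then $c_0=a$ and both parts follow from Lemma \ref{lem:growth}. Suppose that it is not. Put $A=\{a\neq c_0\}$ and $B=\{b\neq c_0\}$. The set $A$ is infinite and $k$-automatic, and $B$ is $l$-automatic.

Since the $l$-kernel of $b$ is finite, two of the sequences in Theorem \ref{thm:kernel}, say $\Lambda_{q,r}a$ and $\Lambda_{q',r'}a$, satisfy $\Lambda_{q,r}b=\Lambda_{q',r'}b$. Hence, for some constant $C$,
$$|A|_N\ll\Delta_N(\Lambda_{q,r}a,\Lambda_{q',r'}a)\leq2\Delta_{CN}(a,b).$$
By Lemma \ref{lem:growth}(a), $|A|_N\ll\Delta_N(a,b)$. The triangle inequality now gives $\Delta_N(a,b)\asymp|A|_N+|B|_N$, which proves (i). Part (ii) follows from Proposition \ref{prop:inter}, because
$$|A|_N+|B|_N-2|A\cap B|_N\leq\Delta_N(a,b)\leq|A|_N+|B|_N.\qedhere$$
\end{proof}

\subsection{The constant}
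The next lemma compares $k^i$ with a nearby $l^j$, as in Krebs's proof of Cobham's theorem \cite{Krebs}.

\begin{lemma}\label{lem:orth}
Let $f,g\colon\ZZ^d\to[-1,1]$ be $k$-automatic and $l$-automatic, respectively, and let $D\subset\RR^d$ be a convex body. For each $\e>0$ there is $q\geq1$ such that for all $h\in q\ZZ^d$,
$$\limsup_{N\to\infty}N^{-d}\Big|\sum_{n\in ND}\big(f(n+h)-f(n)\big)g(n)\Big|\leq\e.$$
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be the state sequences of $f$ and $g$, and assume that the base $k$ is stable. Call a real sequence $\varphi$ \emph{local} if $\varphi(n)$ is a function of the values of $u$ within a bounded distance of $n$. For such $\varphi$ the limit $\mean(\varphi)=\lim_i\EE_{n\in Q_{k^i}}\varphi(n)$ exists. Indeed, up to $O(k^{-j})$ the average of $\varphi$ over $k^jn+\Sigma_{k^j}$ depends only on $u(n)$, and the frequencies of the states in $Q_{k^i}$ converge. The mean $\mean$ is translation invariant, and
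\begin{equation}\label{eq:mean}
\mean(\varphi)=\EE_{r\in\Sigma_{k^j}}\mean(\Lambda_{k^j,r}\varphi).
\end{equation}

Put $\chi_h(\theta)=\exp(2\pi i\,h\cdot\theta)$. For local $\varphi,\psi$, let $\sigma_{\varphi,\psi}$ be the spectral measure on $\RR^d/\ZZ^d$, defined by $\hat\sigma_{\varphi,\psi}(h)=\int\chi_h\,d\sigma_{\varphi,\psi}=\mean(\varphi(\cdot+h)\psi)$. Let $\sigma^*_{\varphi,\psi}$ be its restriction to the complement of $\QQ^d/\ZZ^d$. By \eqref{eq:mean}, for $e\in\Sigma_{k^j}$ the image of $\chi_e\sigma_{\varphi,\varphi}$ under $\theta\mapsto k^j\theta$ is
\begin{equation}\label{eq:push}
\EE_{r\in\Sigma_{k^j}}\sigma_{\Lambda_{k^j,r+e}\varphi,\,\Lambda_{k^j,r}\varphi}.
\end{equation}
The same holds for $\sigma^*$, since $\theta$ is rational if and only if $k^j\theta$ is.

Let $\cF$ be the finite set of sequences $\Lambda_{k^j,r}f$ with $r\in\Sigma_{2k^j}$. Suppose that $\sigma^*_{\varphi,\varphi}$ has an atom $\theta$ for some $\varphi\in\cF$. By \eqref{eq:push} with $e=0$, the finite measure $\sum_{\psi\in\cF}\sigma_{\psi,\psi}$ has at least the same mass at each of the distinct points $k^j\theta$, which is absurd. Since $\sigma_{\varphi,\psi}$ is absolutely continuous with respect to $\sigma_{\varphi,\varphi}$, the measures $\sigma^*_{\varphi,\psi}$ with $\varphi,\psi\in\cF$ have no atoms. By Wiener's lemma, the function $\beta=\sum_{\varphi,\psi\in\cF}|\hat\sigma^*_{\varphi,\psi}|$ satisfies $\sum_{|t|\leq kT}\beta(t)=o(T^d)$.

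If $k^j\leq p<k^{j+1}$, then $|\hat\sigma^*_{f,f}(pt)|\leq\beta(\fl{pt/k^j})$ by \eqref{eq:push}, and the map $t\mapsto\fl{pt/k^j}$ is injective. Given $\eta>0$, we can therefore fix $T$ such that $T^{-d}\sum_{|t|<T}|\hat\sigma^*_{f,f}(pt)|\leq\eta^2$ for \emph{all} $p\geq1$. Choose $q$ so that the rational $\theta$ with $q\theta\neq0$ have $\sigma_{f,f}$-measure at most $\eta^2$. Let $h\in q\ZZ^d$ and $\varphi=f(\cdot+h)-f$. For all $p\geq1$ and all weights $\omega_t\in[0,1]$ we get
\begin{equation}\label{eq:mixing}
\mean\Big(\big|\EE_{t\in\Sigma_T}\omega_t\varphi(\cdot+pt)\big|^2\Big)=\int|\chi_h-1|^2\big|\EE_{t\in\Sigma_T}\omega_t\chi_{pt}\big|^2d\sigma_{f,f}\leq8\eta^2.
\end{equation}

Choose $i,j$ such that $p=l^j-k^i$ is positive and $pT+|h|\leq\eta k^i$. Up to $o(N^d)$, the sum in the statement is at most
$$\sum_{n\in ND}\Big|\EE_{t\in\Sigma_T}\varphi(n+l^jt)g(n+l^jt)\Big|.$$
Write $n=k^iy+x$ with $x\in\Sigma_{k^i}$, so that $n+l^jt=k^i(y+t)+x+pt$. At the cost of $O(\eta N^d)$, restrict $x$ to the set $X$ of points at distance more than $pT+|h|$ from the complement of $\Sigma_{k^i}$. At the cost of $o(N^d)$, assume that all states $u(y+t)$, $t\in\Sigma_T$, have positive frequency with respect to $\mean$.

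Now $\varphi(n+l^jt)=\varphi_s(x+pt)$ for a function $\varphi_s$ depending only on $s=u(y+t)$. For given $n$, the value $g(n+l^jt)$ depends only on $s'=u'(y'+t)$, where $y'=\fl{n/l^j}$. So the term for $n$ is at most
$$\sum_{s,s'}\Big|\EE_{t\in\Sigma_T}\omega_t\varphi_s(x+pt)\Big|,$$
where $\omega_t$ is the indicator of the conditions $u(y+t)=s$ and $u'(y'+t)=s'$. For each $y$ there are at most $2^d$ values of $y'$. For fixed weights, \eqref{eq:mean} and \eqref{eq:mixing} give
$$\mean(1_{u=s})\,k^{-id}\sum_{x\in X}\Big|\EE_{t\in\Sigma_T}\omega_t\varphi_s(x+pt)\Big|^2\leq8\eta^2.$$
By the Cauchy--Schwarz inequality, each $y$ contributes $O(\eta k^{id})$. The total is $O(\eta N^d)$, with a constant depending only on $f$, $g$, and $D$.
\end{proof}

Consider finitely many $k$-automatic sequences $a_\nu\colon\ZZ^d\to\Omega$ and convex bodies $D_\nu\subset\RR^d$. For a family of sequences $\mathbf b=(b_\nu)$ put
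$$E_N(\mathbf b)=N^{-d}\sum_\nu\#\{n\in ND_\nu\cap\ZZ^d\mid a_\nu(n)\neq b_\nu(n)\}.$$

\begin{proposition}\label{prop:dense}
Let all $b_\nu$ be $l$-automatic and let $\e>0$. There are a family $\mathbf c$ of semilinear sequences, a power $\kappa_0$ of $k$, and a continuous function $\psi$ on $(0,\infty)$ with $\psi(\kappa_0\lambda)=\psi(\lambda)$, such that $E_N(\mathbf c)\leq\psi(N)+\e$ for large $N$, and
$$\limsup_{j\to\infty}E_{\lambda\kappa^j}(\mathbf b)\geq\psi(\lambda)-\e$$
for every $\lambda>0$ and every power $\kappa>1$ of $\kappa_0$.
\end{proposition}

\begin{proof}
Identify $\Omega$ with the standard basis of $\RR^\Omega$, and let $V$ be the sum of the volumes of the $D_\nu$. Then
\begin{equation}\label{eq:agree}
E_N(\mathbf b)=V-N^{-d}\sum_\nu\int_{ND_\nu}\langle a_\nu,b_\nu\rangle+o(1).
\end{equation}
Apply Lemma \ref{lem:orth} to all coordinates of all pairs $(a_\nu,b_\nu)$, with a common $q$ and total error $\e$. Replace each triple $(a_\nu,b_\nu,D_\nu)$ with the triples $(\Lambda_{q,r}a_\nu,\Lambda_{q,r}b_\nu,D_\nu/q)$, $r\in\Sigma_q$. This changes $E_N$ by $o(1)$, and semilinear sequences on the residue classes combine into a semilinear sequence. So we may assume that \eqref{eq:agree} changes by at most $\e+o(1)$ when all $a_\nu$ are shifted by a fixed integer vector, and hence also when they are replaced with $M_Ra_\nu$.

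Let $F_\nu$ and $G_\nu$ be the profiles of $a_\nu$ and $b_\nu$. They are invariant under dilation by a power $\kappa_0$ of $k$ and a power $\kappa'$ of $l$, respectively. Letting $R\to\infty$, we may replace $a_\nu$ with $F_\nu$. Since $\|F_\nu(\cdot+t)-F_\nu\|=0$, we may then replace $b_\nu$ with $M_Rb_\nu$, and so with $G_\nu$. Thus $|E_N(\mathbf b)-\Gamma(N,N)|\leq\e+o(1)$, where
$$\Gamma(\lambda,\mu)=V-\sum_\nu\int_{D_\nu}\langle F_\nu(\lambda x),G_\nu(\mu x)\rangle\,dx.$$
This function is continuous. Let $\psi(\lambda)$ and $\bar G_\nu(x)$ be the averages of $\Gamma(\lambda,\mu)$ and $G_\nu(\mu x)$ over $\mu\in[1,\kappa']$ with respect to $d\mu/\mu$. We have $\Gamma(\lambda\kappa^j,\lambda\kappa^j)=\Gamma(\lambda,\lambda\kappa^j)$, and the numbers $\lambda\kappa^j$ are dense modulo powers of $\kappa'$. This gives the required lower bound.

Let $\eta>0$. The function $\bar G_\nu$ is invariant under all dilations, and its values are probability vectors. Approximate it within $\eta$ in $L^1(D_\nu)$ by a function $H_\nu$ which is constant on each cone of a finite partition into rational polyhedral cones, and whose values are rational probability vectors with a common denominator $T$. Choose $R$ with $\|M_Ra_\nu-F_\nu\|\leq\eta$, and an integer $R'\geq R/\eta$. On each cone, let $c_\nu(n)\in\Omega$ depend only on $\fl{n_1/R'}\bmod T$, where $n_1$ is the first coordinate, and let it take each letter with the frequency prescribed by $H_\nu$. Then $c_\nu$ is semilinear.

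We have $\|c_\nu(\cdot+t)-c_\nu\|\ll\eta$ for $t\in\Sigma_R$. So in formula \eqref{eq:agree} for $\mathbf c$ we may replace $a_\nu$ with $M_Ra_\nu$, and then with $F_\nu$, at a cost of $O(\eta)$. As $N\to\infty$, the functions $c_\nu(Nx)$ converge to $H_\nu$ in the weak-$*$ topology of $L^\infty(D_\nu)$. The convergence is uniform on the compact set of dilates of $F_\nu$ in $L^1(D_\nu)$. Hence $E_N(\mathbf c)=\psi(N)+O(\eta)+o(1)$, and it remains to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \textup{(iii)}]
If (ii) applies, take $c=c_0$. So let $\Phi(N)=N^\alpha$ with $\alpha\in\{1,\dots,d\}$. Apply Proposition \ref{prop:inter} to $A=\{a\neq c_0\}$ and $B=\{b\neq c_0\}$, obtaining a union $\Pi$ of distinct planes. Parametrise their integer points by $y\mapsto v_\nu+M_\nu y$, $y\in\ZZ^\alpha$. Let $a_\nu,b_\nu$ be the corresponding restrictions of $a,b$, and put $D_\nu=\{x\in\RR^\alpha\mid|M_\nu x|\leq1\}$. The preimage of $Q_N$ differs from $ND_\nu\cap\ZZ^\alpha$ in $O(N^{\alpha-1})$ points, and two planes share $O(N^{\alpha-1})$ points of $Q_N$.

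Apply Proposition \ref{prop:dense} in dimension $\alpha$. Let $c$ be given by $c_\nu$ on the $\nu$-th plane, using the least $\nu$ on intersections, and by $c_0$ outside $\Pi$. Put $\varrho(N)=|A\setminus\Pi|_N/N^\alpha$. Since $a\neq b$ on $A\setminus B$, for large $N$ we have
$$\frac{\Delta_N(a,c)}{N^\alpha}\leq\varrho(N)+\psi(N)+2\e,\qquad\frac{\Delta_N(a,b)}{N^\alpha}\geq\varrho(N)+E_N(\mathbf b)-2\e.$$
The function $\varrho$ is bounded. Either it tends to $0$, or Lemma \ref{lem:growth}(d) applies to $A\setminus\Pi$. In both cases there is a power $\kappa$ of $\kappa_0$ such that $\varrho_\infty(\lambda)=\lim_j\varrho(\lambda\kappa^j)$ exists for all positive $\lambda\in\ZZ[1/k]$. For each such $\lambda$,
$$\limsup_{N\to\infty}\Delta_N(a,b)/N^\alpha\geq\varrho_\infty(\lambda)+\psi(\lambda)-3\e.$$

The upper limit of $\varrho+\psi$ is attained along a sequence of the form $N=(\lambda_0+o(1))\kappa^j$ with $\lambda_0\in[1,\kappa]$. As $|A\setminus\Pi|_N$ is nondecreasing, this upper limit is at most $(\lambda/\lambda_0)^\alpha\varrho_\infty(\lambda)+\psi(\lambda_0)$ for every $\lambda>\lambda_0$ in $\ZZ[1/k]$. Letting $\lambda\to\lambda_0$, we obtain
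$$\limsup_{N\to\infty}\frac{\Delta_N(a,c)}{N^\alpha}\leq\limsup_{N\to\infty}\frac{\Delta_N(a,b)}{N^\alpha}+5\e.$$
The upper limit on the right is positive by (i), and $\e$ is arbitrary.
\end{proof}

\begin{remark*}
Let $a(n)$ be the parity of the number of base-$k$ digits of $n$, with $a(n)=0$ for $n\leq0$. Each value is taken on a union of long intervals which has lower density $1/(k+1)$ in $\NN_0$. So $\liminf\Delta_N(a,c)/N\geq1/(k+1)$ for every semilinear $c$. Let $q$ be a large power of $l$. Put $b(n)=a(\fl{n/q^j})$ for $q^{j+1}\leq n<q^{j+2}$, and $b(n)=0$ for $n<q$. Then $b$ is $l$-automatic. Taking $N=q^{j+2}$ along a sequence with $q^j/k^{2i}\to1$, we get $\liminf\Delta_N(a,b)/N\leq1/q$.

Thus (ii) fails for $\Phi(N)=N$, the constants in (i) have to depend on $b$, and (iii) fails for lower limits. Using $a(n_1)$ and $b(n_1)$ on $\ZZ^j\times\{0\}^{d-j}$, and $0$ elsewhere, shows that (ii) fails for each rate $N^j$ with $1\leq j\leq d$.
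\end{remark*}

\section{Two applications}\label{sec:app}

Let $t_{12}(n!)$ be the least nonzero digit of $n!$ in base $12$. The argument in \cite{BK} shows that it does not agree almost everywhere with any $l$-automatic sequence when $l$ is not a power of $3$. In fact, no such sequence predicts it better than a constant does.

\begin{corollary}
If $l$ is not a power of $3$, then every $l$-automatic sequence differs from $t_{12}(n!)$ on a set of upper density at least $1/2$ in $\NN_0$. The constant sequence $4$ attains this bound.
\end{corollary}

\begin{proof}
Let $s(n)=\pm1$ according as the number of base-$9$ digits of $n$ lying in $\{2,3,4,6,7\}$ is even or odd. Deshouillers and Ruzsa \cite{DR} showed that $t_{12}(n!)$ agrees almost everywhere with the $3$-automatic sequence $a(n)=6-2s(n)$; see also \cite[Section 4]{BK}. Put $T(z)=\sum_{e<9}s(e)z^e$. Since $s(0)=s(1)=-s(2)$, we have $\max_{|z|=1}|T(z)|<9$. Also $\sum_{n<9^j}s(n)z^n=\prod_{i<j}T(z^{9^i})$. Splitting $[0,N)$ into blocks of length $9^j$, we get $\sum_{n<N}s(n)z^n=o(N)$ for $|z|=1$. So $a$ takes each of the values $4$ and $8$ with frequency $1/2$ in every arithmetic progression. Hence $a$ differs from each ultimately periodic sequence on a set of density at least $1/2$, with equality for the constant $4$. Apply parts (i) and (iii) of the Main Theorem.
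\end{proof}

The second application concerns a set of density zero, on which a density theorem gives no information.

\begin{corollary}
Let $A$ be the set of $(n_1,n_2)\in\NN_0^2$ for which $\binom{n_1+n_2}{n_1}$ is odd. If $l$ is not a power of $2$ and $B\subset\NN_0^2$ is $l$-automatic, then $|A\triangle B|_N\geq(1-o(1))|A|_N$. In other words, $B$ approximates $A$ no better than the empty set does.
\end{corollary}

\begin{proof}
The set $A$ is $2$-automatic and $|A|_{2^j}=3^j$. Its growth rate $N^{\log_23}$ is not that of a semilinear set, so $0$ is a best approximation of $1_A$. By part (i), $|A\triangle B|_N\asymp\Phi(N)\gg N^{\log_23}$. If $\Phi(N)=N^2$ the claim is clear, and otherwise it follows from part (ii).
\end{proof}

\appendix

\section{Sequences which are not automatic}

We use Furstenberg's theorem \cite{Furstenberg}: a closed proper subset of $\RR/\ZZ$ which is mapped into itself by two multiplicatively independent integers is finite.

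\begin{proof}[Proof of Theorem \ref{thm:sym}]
Assume $\Omega\subset\ZZ$, and call $E\subset\ZZ$ small if $|E|_N\ll\Phi(N)$. Take $\kappa,\kappa',\tilde f$ from Lemma \ref{lem:tilde} and put $\gamma=\kappa\kappa'$. Let $p$ be an eventual period of $\tilde f$ on $\NN_0$. We first show that $D=\{n\mid f(n+p)\neq f(n)\}$ is small.

For $q=\kappa^i\kappa'^j$, let $B_q$ be the set of $r\in\ZZ/q\ZZ$ such that $D\cap(q\ZZ+r)$ is not small. Let $Y\subset\RR/\ZZ$ be the set of limit points of the fractions $r/q$ with $r\in B_q$, as $i,j\to\infty$. Reduction maps $B_{\kappa q}$ and $B_{\kappa'q}$ into $B_q$, so the closed set $Y$ is mapped into itself by $\kappa$ and $\kappa'$. By Lemma \ref{lem:tilde} and the choice of $p$, it misses the interval $(0,1/\gamma)$. Hence $Y$ is finite.

Choose $\eta>0$ so that $(\gamma+1)\eta$ is less than $1/2$ and less than the distance between any two points of $Y$. Choose $i_0$ such that for $i\geq i_0$ and $r\in B_{\gamma^i}$, the point $r/\gamma^i$ is within $\eta$ of $Y$. For such $r$, all the points $r/\gamma^i,r/\gamma^{i-1},\dots,r/\gamma^{i_0}$ are within $\eta$ of $Y$, and the distance to $Y$ is multiplied by exactly $\gamma$ at each step. So $r/\gamma^i$ is within $\gamma^{i_0-i}$ of $Y$. It follows that $\#B_{\gamma^i}\leq C$ for a constant $C$ and all $i$.

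By Lemma \ref{lem:tilde}, the sets $\{n\mid\gamma^in+r\in D\}$ with $0\leq r<\gamma^i$ form finitely many classes up to small sets. Choose representatives $D=D_1,\dots,D_R$ among them, and put $\mu(N)=\max_\nu|D_\nu|_N$. Fix a power $q$ of $\gamma$ with $q^\alpha\geq2C$. Each $D_\nu$ has small intersection with all but at most $C$ residue classes modulo $q$, so
$$\mu(q^{j+1})\leq C\mu(q^j)+O(\Phi(q^j)).$$
By induction, $\mu(q^j)\ll\Phi(q^j)$. Thus $D$ is small.

Now fix $r$ and regard $g(n)=f(pn+r)$ as a step function on $\RR$. Its jumps form a small set. By Lemma \ref{lem:tilde}, there is $q$ with $g(\kappa qn)=g(\kappa'qn)=g(qn)$ for all $n$ outside a small set. Together, these two facts give
$$\int_{-N}^N\big(|g(\kappa x)-g(x)|+|g(\kappa'x)-g(x)|\big)\,dx\ll\Phi(N).$$
Since $\alpha<1$, we have $\sum_{i\geq0}\kappa^{-i}\Phi(\kappa^iN)\ll\Phi(N)$. So the functions $g(\kappa^ix)$ converge in $L^1_{\mathrm{loc}}$ to a function $F$ with $\int_{-N}^N|g-F|\ll\Phi(N)$. This limit is invariant under dilation by $\kappa$ and by $\kappa'$, so it is constant on each half-line. The two constants lie in $\Omega$, because $\Phi(N)=o(N)$. Using them for each $r$ modulo $p$ defines $c$.
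\end{proof}

\begin{remark*}
Theorem \ref{thm:sym} fails at both ends of its range. The indicator of $\{2^i3^j\mid i,j\geq0\}$ has finite $2$-kernel and $3$-kernel up to $O(\log N)$ errors, but it differs from every semilinear sequence in $\gg(\log N)^2$ positions. For $o(N)$ errors there is Konieczny's counterexample \cite{Kon1}.
\end{remark*}

\end{document}
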